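\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thr}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{define}{Definition}
\newtheorem{question}{Question}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ls}{{\lambda_*}}
\newcommand{\lsb}{{\bar\lambda_*}}
\newcommand{\lb}{{\bar\lambda}}
\newcommand{\nid}{n^*_{\mathrm{id}}}
\newcommand{\nnid}{n^*_{\mathrm{non\text{-}id}}}
\newcommand{\nseq}{n^*_{\mathrm{seq}}}

\title{Short Proofs for the Sample Complexity of\\ Distributed Simple Binary Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives simpler proofs of the two main theorems of Kazemi, Pensia, and Jog~\cite{KPJ25}. The first says that sequential interaction saves at most a factor of four in the number of samples needed for information-constrained binary testing. The second determines the worst-case cost of limiting each message to $D$ values. The simplifications are: (i) a derivation of the one-shot bound on the Bayes error from H\"older's inequality alone; (ii) a change of reference measure that reduces the reverse data-processing inequality to one pigeonhole argument; and (iii) a one-sided hard instance, analysed for all Hellinger orders and all channels by one application of Jensen's inequality. We keep the full parameter range of~\cite{KPJ25}, lose none of its explicit constants, and use no result from the testing literature without proof.
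\end{abstract}

\section{Introduction}

In Bayesian simple binary hypothesis testing, i.i.d.\ samples are drawn from a known distribution $P$ with prior probability $\pi$, and otherwise from a known distribution $Q$. The goal is to name the source with error probability at most $\delta$. Three results form the background to this paper.
\begin{itemize}
\item \emph{No constraints:} The sample complexity is determined, up to constants, by a Hellinger divergence whose order depends on $\pi$ and $\delta$~\cite{PJL24}.
\item \emph{Constraints, uniform prior:} Quantising each sample costs at most a logarithmic factor, and this cost is sometimes unavoidable~\cite{PJL23}.
\item \emph{Constraints, general prior:} The same is true whenever $\pi\le 1/2$ and $\delta\le\pi/16$. Moreover, choosing the channels sequentially gains only a constant factor~\cite{KPJ25}.
\end{itemize}
Our subject is the proof of the last item. We first recall the model.

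\paragraph{Testing with constrained messages:}
Agent $i$ holds the sample $X_i\in\cX$ and sends a message $Y_i\in\cY$ to a server, which must decide from the messages alone. The constraint is a set $\cT$ of permitted channels from $\cX$ to $\cY$. All alphabets are finite or countable. We write $\cT_D$ for the set of all channels, possibly randomised, with $D$ outputs.

\begin{define}[Sample complexities]
In a \emph{sequential protocol}, $Y_i$ is the output on $X_i$ of a channel in $\cT$ that is chosen as a function of $i$ and $Y_1,\dots,Y_{i-1}$. Let $\nseq$ be the least $n$ for which some such protocol and some test $\hat\theta:\cY^n\to\{0,1\}$ satisfy
\[
\pi\,\mathbb P_P[\hat\theta=0]+(1-\pi)\,\mathbb P_Q[\hat\theta=1]\le\delta,
\]
with $\nseq=\infty$ if there is no such $n$. Define $\nnid$ in the same way when the channel may depend only on $i$, and $\nid$ when all agents use one channel. The unconstrained sample complexity $n^*$ is the common value of the three when $\cT$ contains only the identity channel.
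\end{define}

Clearly $\nseq\le\nnid\le\nid$. The opposite inequality $\nid\le4\nseq+1$ of~\cite{KPJ25} rests on a one-shot lower bound on the Bayes error. That bound is proved there by a reduction to Bernoulli pairs, an optimisation over the pairs whose Bayes error equals $\delta$, and a padding argument for smaller errors.

\begin{question}\label{q:one}
Can the one-shot bound be read off directly from a successful test?
\end{question}

The result for $\cT_D$ takes considerably more work in~\cite{KPJ25}. Its upper bound treats large and small likelihood ratios separately, imports a reverse Markov inequality, and needs estimates showing that the Hellinger divergences are ``TV-like'' uniformly in their order. Its lower bound estimates both roots of a family of equations, passes through four cases, and imports the optimality of threshold channels.

\begin{question}\label{q:two}
Can the two bounds for $\cT_D$ be proved without separating regimes?
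\end{question}

We answer both questions positively.

\subsection{Preliminaries}

\paragraph{Notation:}
We write $\bar t=1-t$, and $\log$ is the natural logarithm. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide universal constants. The output law of a channel $T$ with input law $P$ is $TP$. We discard points where $P$ and $Q$ both vanish, and let $\ell(x)=P(x)/Q(x)\in[0,\infty]$. A \emph{threshold channel} partitions $[0,\infty]$ into intervals and reports the one that contains $\ell(x)$.

\begin{define}[Divergences]
For a convex function $f$ on $[0,\infty)$ with $f(1)=0$, let $D_f(P\|Q)=\sum_xQ(x)f(\ell(x))$, where a term with $Q(x)=0$ means $P(x)\lim_{t\to\infty}f(t)/t$. For $\lambda\in(0,1)$, the Hellinger-$\lambda$ affinity and divergence are
\[
\beta_\lambda(P,Q)=\sum_xP(x)^\lambda Q(x)^\lb,\qquad H_\lambda(P,Q)=1-\beta_\lambda(P,Q).
\]
\end{define}

Thus $H_\lambda(P,Q)=D_{f_\lambda}(P\|Q)=\sum_xF_\lambda(P(x),Q(x))$, where
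\[
f_\lambda(t)=\lb+\lambda t-t^\lambda,\qquad F_\lambda(p,q)=\lambda p+\lb q-p^\lambda q^\lb=qf_\lambda(p/q).
\]
Both functions are non-negative by the AM--GM inequality. We use three standard facts.

\begin{fact}[H\"older's inequality]\label{f:holder}
For $p_i,q_i\ge0$ we have $\sum_ip_i^\lambda q_i^\lb\le(\sum_ip_i)^\lambda(\sum_iq_i)^\lb$; that is, $F_\lambda$ is subadditive. As $F_\lambda$ is also homogeneous of degree one, $H_\lambda(TP,TQ)\le H_\lambda(P,Q)$ for every channel $T$.
\end{fact}

\begin{fact}[Chernoff bound~\cite{HR70}]\label{f:chernoff}
The least error of a test based on one observation is $e_\pi(P,Q)=\sum_x\min\{\pi P(x),\bar\pi Q(x)\}$. Since $\min\{u,v\}\le u^\lambda v^\lb$, it is at most $\pi^\lambda\bar\pi^\lb\beta_\lambda(P,Q)$.
\end{fact}

\begin{fact}[Comparison of orders]\label{f:orders}
Summing $2\sqrt{pq}\le p^\lambda q^\lb+p^\lb q^\lambda$ gives $H_\lambda\le H_\lambda+H_\lb\le2H_{1/2}$.
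\end{fact}

Throughout, $0<\delta<\pi\le1/2$. Following~\cite{KPJ25}, we work with the order
\[
\ls=\frac{\log(\bar\pi/\delta)}{\log(\bar\pi/\delta)+\log(\pi/\delta)}\in[1/2,1).
\]
This choice makes the two powers below equal, and multiplying them gives the second identity:
\begin{equation}\label{eq:rho}
\rho:=(\delta/\pi)^\ls=(\delta/\bar\pi)^\lsb,\qquad \pi^\ls\bar\pi^\lsb\rho^2=\delta.
\end{equation}

\subsection{Main Results}

Theorems~\ref{t:oneshot}--\ref{t:comm} are the theorems with the same numbers in~\cite{KPJ25}, some of them slightly strengthened. The two main ones are Theorems~\ref{t:seq} and~\ref{t:comm}. Our contribution lies in the proofs.

\begin{thr}[One-shot bound]\label{t:oneshot}
If $e_\pi(P,Q)\le\delta$, then $\beta_\ls(P,Q)<2\rho$. Equivalently, by~\eqref{eq:rho},
\[
\delta>\tfrac14\,\pi^\ls\bar\pi^\lsb\,\beta_\ls(P,Q)^2.
\]
\end{thr}

The next two results follow by tensorisation.

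\begin{thr}[Unconstrained testing]\label{t:free}
If $\delta\le\pi/16$ and $\beta:=\beta_\ls(P,Q)\in(0,1)$, then
\[
\left\lceil\frac{\ls\log(\pi/\delta)}{2\log(1/\beta)}\right\rceil\le n^*\le\left\lceil\frac{2\ls\log(\pi/\delta)}{\log(1/\beta)}\right\rceil.
\]
\end{thr}

The excluded values $\beta=0$ and $\beta=1$ give $n^*=1$ and $n^*=\infty$.

\begin{thr}[Sequential interaction]\label{t:seq}
If $\delta\le\pi/16$, then $\nid\le4\nseq$ for all $P$, $Q$, and $\cT$.
\end{thr}

Here $\cT$ need not be convex, and the additive $1$ of~\cite{KPJ25} is absent. For communication constraints, the tool is a lower bound on the divergence that survives quantisation.

\begin{thr}[Reverse data processing]\label{t:rev}
Let $f$ be convex with $f(1)=0$, and suppose that $0\le f(t)\le a+ct$ on $[0,\infty)$, where $a,c>0$. Let $I=D_f(P\|Q)>0$ and $K=\lceil\log_2(4(a+c)/I)\rceil$. For every $D\ge2$, some threshold channel $T\in\cT_D$ satisfies
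\[
D_f(TP\|TQ)\ge\frac3{16}\min\Big\{1,\frac{D-1}K\Big\}\,I.
\]
If $\cX$ is finite, $K$ may be replaced by $\min\{K,|\cX|\}$.
\end{thr}

For $H_\lambda$ there is nothing to verify: $f_\lambda(t)\le\lb+\lambda t$, so $a+c=1$ for every $\lambda$. Appendix~\ref{app} checks that Theorem~\ref{t:rev} contains the inequality of~\cite{KPJ25} for all TV-like divergences, constants included.

\begin{thr}[Communication constraints]\label{t:comm}
Let $\delta\le\pi/16$ and $\cT=\cT_D$ with $D\ge2$. Write $H=H_\ls(P,Q)$. If $0<H_{1/2}(P,Q)\le1/4$, then
\[
\nseq\le\nid\lesssim\max\Big\{1,\frac{\log(1/H)}D\Big\}\,n^*\lesssim\max\Big\{1,\frac{\log n^*}D\Big\}\,n^*.
\]
Conversely, for all such $\pi,\delta$ and every integer $k\ge1$, there is a pair with $H_{1/2}(P,Q)\le1/4$ and $H\asymp k2^{-k}$ such that, for all $D\ge2$,
\[
\nseq\gtrsim\max\Big\{1,\frac{\log(1/H)}D\Big\}\,n^*.
\]
\end{thr}

The converse comes from Theorem~\ref{t:tight} in Section~\ref{s:comm}, which reproves the tightness theorem of~\cite{KPJ25} for reverse data processing.

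\section{Related Work}

The closest work is~\cite{KPJ25}. From it we take the statements, the order $\ls$, the recursion~\eqref{eq:chain} for sequential protocols, and the reduction of Theorem~\ref{t:comm} to a question about $H_\ls$. The first inequality in~\eqref{eq:twocell} is classical data processing onto two cells. It is used in~\cite{KPJ25} to pass to Bernoulli pairs, and Bruno, Vandenbroucque, and Esposito~\cite{BVE26} list it among the standard converses. Our observation is only that it already finishes the proof. Nuradha and Wilde~\cite{NW25} extend the sample complexity formula to quantum states and to channel discrimination, citing the one-shot bound of~\cite{KPJ25} as an ingredient.

Logarithmic loss under quantisation was established for mutual information by Bhatt, Nazer, Ordentlich, and Polyanskiy~\cite{BNOP21}, and for a class of divergences including $H_{1/2}$ by Pensia, Jog, and Loh~\cite{PJL23}. Compton and Li~\cite[Appendix~B]{CL26} give a self-contained account for $H_{1/2}$ and one threshold. Our dyadic pigeonhole step is the idea behind the reverse Markov inequality of~\cite{PJL23}. We apply it under a mixture of $P$ and $Q$, as is natural in the setting of~\cite{BNOP21}, whereas~\cite{KPJ25} works under $Q$. Hard instances that spread the divergence equally over geometric scales also come from~\cite{PJL23,KPJ25}, and the summation in~\eqref{eq:jensen} is a discrete form of Kolmogorov's estimate for weak-$L^2$ functions. We have not seen the one-sided instance, or its analysis through the convexity of $\sqrt{f_\lambda}$, in earlier work.

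\section{One-Shot Lower Bound from H\"older's Inequality}

\begin{proof}[Proof of Theorem~\ref{t:oneshot}]
Let $A$ be the set on which an optimal test outputs $0$, so that $\pi P(A)+\bar\pi Q(A^c)\le\delta$. Then $P(A)\le\delta/\pi$ and $Q(A^c)\le\delta/\bar\pi$, and equality cannot hold in both. Applying Fact~\ref{f:holder} on $A$ and on $A^c$, and then~\eqref{eq:rho}, we get
\begin{equation}\label{eq:twocell}
\beta_\ls(P,Q)\le P(A)^\ls Q(A)^\lsb+P(A^c)^\ls Q(A^c)^\lsb\le P(A)^\ls+Q(A^c)^\lsb<2\rho,
\end{equation}
as claimed.
\end{proof}

From now on $\delta\le\pi/16$. Since $\ls\ge1/2$, this gives $\rho\le1/4$ and hence $2\rho\le\rho^{1/2}$. By Fact~\ref{f:chernoff}, identity~\eqref{eq:rho}, and Theorem~\ref{t:oneshot}, every pair of distributions $\mu,\nu$ satisfies
\begin{equation}\label{eq:key}
\beta_\ls(\mu,\nu)\le\rho^2\quad\Longrightarrow\quad e_\pi(\mu,\nu)\le\delta\quad\Longrightarrow\quad\beta_\ls(\mu,\nu)<\rho^{1/2}.
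\end{equation}
The factor four in Theorems~\ref{t:free} and~\ref{t:seq} is the ratio of these two exponents.

\subsection{Sample Complexity Without Constraints}

\begin{proof}[Proof of Theorem~\ref{t:free}]
The pair $P^{\otimes n},Q^{\otimes n}$ has affinity $\beta^n$. By~\eqref{eq:key}, $n$ samples suffice if $\beta^n\le\rho^2$, and only if $\beta^n<\rho^{1/2}$. Take logarithms and use $\log(1/\rho)=\ls\log(\pi/\delta)$.
\end{proof}

\subsection{Sample Complexity with Sequential Interaction}

\begin{proof}[Proof of Theorem~\ref{t:seq}]
Take a successful protocol with $n=\nseq<\infty$ agents, and let $P_i,Q_i$ be the laws of its first $i$ messages under the two hypotheses. Let $T_y$ be the channel used after the history $y\in\cY^{i-1}$. Under either hypothesis $X_i$ is independent of the history, so
\begin{equation}\label{eq:chain}
\beta_\ls(P_i,Q_i)=\sum_yP_{i-1}(y)^\ls Q_{i-1}(y)^\lsb\,\beta_\ls(T_yP,T_yQ)\ge\beta_*\,\beta_\ls(P_{i-1},Q_{i-1}),
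\end{equation}
where $\beta_*=\inf_{T\in\cT}\beta_\ls(TP,TQ)$. Iterating and using~\eqref{eq:key} gives $\beta_*^n\le\beta_\ls(P_n,Q_n)<\rho^{1/2}$. The last inequality is strict, so
\begin{equation}\label{eq:single}
\beta_\ls(TP,TQ)^{\nseq}<\rho^{1/2}\quad\text{for some }T\in\cT.
\end{equation}
If $4\nseq$ agents all use this $T$, the two laws of their messages have affinity less than $\rho^2$. By~\eqref{eq:key}, the server can then achieve error at most $\delta$.
\end{proof}

\section{Testing Under Communication Constraints}\label{s:comm}

We prove the reverse data-processing inequality, then its tightness, and finally Theorem~\ref{t:comm}. As an integral against $Q$, the divergence $D_f$ may have an unbounded integrand. Against $aQ+cP$ the integrand lies in $[0,1]$, so large likelihood ratios need no separate treatment.

\begin{proof}[Proof of Theorem~\ref{t:rev}]
Put $M=aQ+cP$ and $h(t)=f(t)/(a+ct)\in[0,1]$, extended to $t=\infty$ by its limit. Then
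\[
I=\sum_xM(x)\,h(\ell(x)).
\]
For $s\ge0$, the set $\{t:f(t)\le s(a+ct)\}$ is an interval containing $1$, by convexity. Hence $h$ is non-increasing on $[0,1]$ and non-decreasing on $[1,\infty]$.

The points with $h(\ell(x))\le2^{-K}$ contribute at most $(a+c)2^{-K}\le I/4$ to the sum. So for one of the two sides $U=[0,1)$ and $U=(1,\infty]$, the layers
\[
S_j=\{x:\ \ell(x)\in U,\ \ 2^{-j}<h(\ell(x))\le2^{1-j}\},\qquad j=1,\dots,K,
\]
together contribute at least $3I/8$. Select the $\min\{K,D-1\}$ layers that contribute most. They contribute at least $\frac38\min\{1,(D-1)/K\}\,I$. Since at most $|\cX|$ layers are non-empty, this also holds with $|\cX|$ in place of $K$.

For each selected $j$, the set $U_j=\{t\in U:h(t)>2^{-j}\}$ is an initial or final segment of $[0,\infty]$, so one threshold separates it from its complement. These thresholds define a channel $T\in\cT_D$. Let $\ell'(x)=TP(y)/TQ(y)$, where $y=T(x)$. Merging points whose likelihood ratios lie in an interval produces a ratio in that interval. So if $x$ is in a selected layer $S_j$, then $\ell'(x)\in U_j$, and $h(\ell'(x))>2^{-j}\ge h(\ell(x))/2$. Therefore
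\[
D_f(TP\|TQ)=\sum_xM(x)\,h(\ell'(x))\ge\frac12\cdot\frac38\min\Big\{1,\frac{D-1}K\Big\}\,I.\qedhere
\]
\end{proof}

For tightness we need two properties of $f_\lambda$. Both come from the sign of its third derivative.

\begin{lem}\label{l:shape}
The function $\sqrt{f_\lambda}$ is convex on $[0,1]$, and $f_\lambda(1+v)\le f_\lambda(1-v)$ for $v\in[0,1]$.
\end{lem}

\begin{proof}
Write $f=f_\lambda$. We have $f(1)=f'(1)=0$, and $f''(t)=\lambda\lb t^{\lambda-2}$ is positive and decreasing. The function $N=2ff''-(f')^2$ has $N(1)=0$ and $N'=2ff'''\le0$. Thus $(\sqrt f)''=N/(4f^{3/2})\ge0$ on $(0,1)$, and convexity on $[0,1]$ follows by continuity. The second claim follows from Taylor's formula $f(1\pm v)=\int_0^v(v-s)f''(1\pm s)\,ds$.
\end{proof}

\begin{thr}[Tightness for $H_\lambda$]\label{t:tight}
For every $\lambda\in(0,1)$ and every integer $k\ge1$, there are distributions $P,Q$ on $k+1$ points with $H_{1/2}(P,Q)\le1/4$ and $k2^{-k-3}\le H_\lambda(P,Q)\le k2^{-k-1}$ such that, for all $D\ge2$ and $T\in\cT_D$,
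\[
H_\lambda(TP,TQ)\le\min\Big\{1,\frac{49(D+1)}k\Big\}\,H_\lambda(P,Q).
\]
\end{thr}

\begin{proof}
Since $H_\lambda(P,Q)=H_\lb(Q,P)$, we may assume $\lambda\le1/2$. Write $f=f_\lambda$ and $F=F_\lambda$. Let $S=\{1,\dots,k\}$ and $r=1/(8(2^k-1))$, so that $2^{-k-3}\le r\le2^{-k-2}$. As $f(0)=\lb\ge1/2$ and $f(1)=0$, for each $j\in S$ there is $\ell_j\in[0,1]$ with $f(\ell_j)=2^{-j}$. Set
\[
Q(j)=2^jr,\qquad P(j)=\ell_jQ(j)\qquad(j\in S),
\]
and place the remaining mass of each distribution on a point $0$. Each $j\in S$ contributes exactly $Q(j)f(\ell_j)=r$ to $H_\lambda(P,Q)$. Also $Q(S)=1/4$ and $P(0)\ge Q(0)=3/4$, so $H_{1/2}(P,Q)\le1-\sqrt{P(0)Q(0)}\le1/4$.

\smallskip\noindent\textbf{One output symbol retains $O(r)$ from $S$.}
For weights $w_j\in[0,1]$, let $p=\sum_{j\in S}w_jP(j)$ and $q=\sum_{j\in S}w_jQ(j)$. We claim that
\begin{equation}\label{eq:cell}
F(p,q)\le49r.
\end{equation}
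If $q=0$, then $p=0$ and this is trivial. Otherwise $p/q$ is the average of the $\ell_j$ with weights $w_jQ(j)/q$. We apply Jensen's inequality to $\sqrt f$, and then use $w_jQ(j)\le\min\{Q(j),q\}$:
\begin{equation}\label{eq:jensen}
\sqrt{F(p,q)}\le\sqrt q\,\sum_{j\in S}\frac{w_jQ(j)}q\sqrt{\frac r{Q(j)}}
\le\sqrt r\,\sum_{j\in S}\min\bigg\{\sqrt{\frac{Q(j)}q},\sqrt{\frac q{Q(j)}}\bigg\}.
\end{equation}
The last sum consists of two geometric progressions with ratio $2^{-1/2}$ and terms at most $1$. It is therefore at most $2/(1-2^{-1/2})<7$, which proves~\eqref{eq:cell}.

\smallskip\noindent\textbf{The point $0$ contributes $O(r)$.}
Write $P(S)=(1-v)/4$ with $v\in[0,1]$, so that $P(0)=(3+v)/4$. By the convexity of $f$ and Lemma~\ref{l:shape},
\[
F_0:=F(P(0),Q(0))=\tfrac34f(1+v/3)\le\tfrac14f(1+v)\le\tfrac14f(1-v)=F(P(S),Q(S)).
\]
The right side is at most $49r$ by~\eqref{eq:cell}, and at most $kr$ by subadditivity. In particular $kr\le H_\lambda(P,Q)\le2kr$, which gives the stated range.

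\smallskip
Now let $T\in\cT_D$. For each output $y$, split off the point $0$ by subadditivity, and apply~\eqref{eq:cell} with $w_j=T(y|j)$:
\[
H_\lambda(TP,TQ)\le\sum_y\big(T(y|0)F_0+49r\big)\le49(D+1)r\le\frac{49(D+1)}k\,H_\lambda(P,Q).
\]
The other term in the minimum is Fact~\ref{f:holder}.
\end{proof}

It remains to convert divergences into sample sizes.

\begin{proof}[Proof of Theorem~\ref{t:comm}]
Suppose $0<H_{1/2}(P,Q)\le1/4$, so that $0<H\le1/2$ by Fact~\ref{f:orders}. Put $L=\log(1/\rho)>1$. For a set of channels $\cT$, let $H_\cT=\sup_{T\in\cT}H_\ls(TP,TQ)\le H$. Whenever $H_\cT>0$, we have
\begin{equation}\label{eq:formula}
\frac L{4H_\cT}\le\nseq\le\nid\le\frac{5L}{H_\cT}.
\end{equation}
Indeed, $e^{-2u}\le1-u\le e^{-u}$ on $[0,1/2]$. So every channel in $\cT$ has affinity at least $e^{-2H_\cT}$, and the lower bound follows from~\eqref{eq:single}. Some channel in $\cT$ has affinity at most $e^{-H_\cT/2}$, and $\lceil4L/H_\cT\rceil$ copies of it suffice by~\eqref{eq:key}.

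Theorem~\ref{t:rev}, with $a+c=1$ and $K=\lceil\log_2(4/H)\rceil\lesssim\log(1/H)$, shows that $H_{\cT_D}>0$ and $H/H_{\cT_D}\lesssim\max\{1,\log(1/H)/D\}$. Applying~\eqref{eq:formula} to $\cT_D$ and to the identity channel gives
\begin{equation}\label{eq:ratio}
\nseq\asymp\nid\asymp\frac H{H_{\cT_D}}\,n^*\qquad\text{and}\qquad n^*\ge\frac1{4H}.
\end{equation}
The first relation yields the first upper bound. The second gives $\log(1/H)\le\log n^*+\log4$, which yields the other.

For the converse, take the pair of Theorem~\ref{t:tight} with $\lambda=\ls$. It satisfies $H/H_{\cT_D}\gtrsim\max\{1,k/D\}$ and $\log(1/H)\le(k+3)\log2\le3k$. Substituting into~\eqref{eq:ratio} completes the proof.
\end{proof}

\section{Conclusion}

The sample complexity theorems of~\cite{KPJ25} follow from H\"older's inequality on the two decision regions, a pigeonhole argument under $\lambda P+\lb Q$, and Jensen's inequality for $\sqrt{f_\lambda}$. No constant in these steps depends on $\lambda$, which is why skewed priors need no separate treatment. The recursion~\eqref{eq:chain} relies on each agent speaking once. Our argument therefore does not address blackboard protocols, a question raised in~\cite{KPJ25} and recorded as open in~\cite{KJ26}.

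\appendix

\section{Comparison of Theorem~\ref{t:rev} with the TV-like Inequality}\label{app}

This appendix is not used in any proof above. In~\cite{KPJ25}, a non-negative convex $f$ with $f(1)=0$ is called TV-like if $f\le B$ on $[0,b]$ and $C_1t\le f(t)\le C_2t$ for $t>b$. The inequality stated there preserves the fraction
\[
m=\frac1{52}\min\Big\{1,\frac{26C_1}{C_2},\frac DR\Big\},\qquad R=1+\log\frac{2B}I,
\]
of the divergence $I$. We check that Theorem~\ref{t:rev} preserves at least as much.

We may assume $C_1>0$ and $R>0$, as the claim is otherwise vacuous. Then $f(1)=0$ forces $b\ge1$, and continuity at $b$ gives $C_1\le f(b)\le B$. Take $a=B$ and $c=C_2$, and put $\kappa=C_2/C_1$. Since $a+c\le B(1+\kappa)$,
\[
K\le\Big(1+\log_2\frac{2B}I\Big)+\big(1+\log_2(1+\kappa)\big)\le\frac32R+6\max\Big\{1,\frac\kappa{26}\Big\}.
\]
The definition of $m$ gives $mR\le D/52\le(D-1)/26$ and $m\max\{1,\kappa/26\}\le1/52$. Hence
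\[
mK\le\frac{3(D-1)+6}{52}\le\frac9{52}(D-1)\le\frac3{16}(D-1).
\]
As also $m\le3/16$, we obtain $m\le\frac3{16}\min\{1,(D-1)/K\}$. For finite $\cX$, \cite{KPJ25} also allows $R=|\cX|$. That case follows from the last sentence of Theorem~\ref{t:rev}, because $\frac3{16}(D-1)\ge D/52$.

\end{document}
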